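\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amscd}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}

\title{Stable irreducibility of knotted surfaces by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Lidman--Piccirillo criterion for a knotted surface in the four-sphere to be stably irreducible. Folding the branched double cover in half replaces their analysis of spherical homology classes.
\end{abstract}
\maketitle

A \emph{knotted surface} is a closed connected surface, orientable or not, embedded in $S^4$. One can always raise its genus by summing with an unknotted surface,\footnote{That is, a standard sphere, or a connected sum of standard tori and projective planes. We use only that the complement has cyclic fundamental group, so that the branched double cover is simply connected.} and a surface which does not arise this way is \emph{irreducible}. Irreducible surfaces have been known for a long time \cite{BMS, Gordon, Yoshikawa}. Recently Hughes, Kim, Miller and Nahm found an irreducible projective plane, refuting the Kinoshita conjecture \cite{HKMN}.

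One can ask for more. Call $S$ and $S'$ \emph{stably equivalent} if $S\#U$ is equivalent to $S'\#U'$ for some unknotted $U$ and $U'$, and call $S$ \emph{stably irreducible} if every such $S'$ has $\chi(S')\le\chi(S)$. Livingston found orientable examples \cite{Livingston}. Lidman and Piccirillo \cite{LP} found non-orientable ones, using the second homology of the fundamental group of the branched double cover $\Sigma_2(S)$. We keep their invariant and simplify the proof of their criterion, which is the last sentence of the following statement. For a group $G$, write $b_2(G)=\operatorname{rk}H_2(G)$.

\begin{theorem}
Let the knotted surface $S$ be the double of a ribbon surface in $B^4$, and let $G=\pi_1(\Sigma_2(S))$. Then every $S'$ stably equivalent to $S$ satisfies
\[
\chi(S')\le 2-2b_2(G).
\]
In particular, if $\chi(S)=2-2k<2$ and $b_2(G)=k$, then $S$ is stably irreducible.
\end{theorem}

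The proof in \cite{LP}, the only earlier one we know, first stabilizes until $U$ and $U'$ are sums of projective planes. It then finds the rank of the spherical classes in $H_2(\Sigma_2(S\#U))$ from the Hopf sequence, realizes a subgroup of full rank with the help of $k$ disjoint square-zero spheres, and compares the restricted intersection forms of the two decompositions. We need none of these steps. Instead we observe that $\Sigma_2(S)$ folds onto one of its halves, which has the same fundamental group and has $H_4=0$. This forces the fundamental class of $\Sigma_2(S')$ to vanish in $H_4(G)$, and the Theorem follows from Poincar\'e duality.

That last deduction is a standard one in the study of the Hausmann--Weinberger invariant \cite{HW}; see Hillman \cite[Chapter 3]{Hillman} and especially Kirk and Livingston \cite[\S\S2--4]{KL}. The latter also use that the class in $H_4(G)$ is unaffected by simply connected summands. Our contribution is to notice that these ideas apply here. For completeness we also recover the application in \cite{LP}.

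\begin{corollary}[Lidman--Piccirillo]
Each of the numbers $0,-2,-4,\dots$ is the Euler characteristic of both an orientable and a non-orientable stably irreducible surface.
\end{corollary}

We begin by deducing the Corollary. Next come the duality estimate and the proof of the Theorem, which can be read on their own. We end with two by-products of the argument. Surfaces are smooth, although the proof is the same if $S'$ is only locally flat and the equivalence only a homeomorphism. As in \cite{LP}, we use the classical formula\footnote{Here is a proof. Let $\mu$ be a meridian of $T$. Killing $\mu^2$ in $\pi_1(S^4-T)$ gives $\pi_1(\Sigma_2(T))\rtimes\langle\mu\rangle$, whose abelianization is $\langle\mu\rangle=\Z/2$. So $1-\mu$ acts surjectively on $H_1(\Sigma_2(T);\F_2)$. Its square is zero, so this group vanishes. Hence $b_1=b_3=0$, over $\F_2$ and over $\Q$, and the formula follows over either field from $\chi(\Sigma_2(T))=4-\chi(T)$.} $b_2(\Sigma_2(T))=2-\chi(T)$, valid for every knotted surface $T$.

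\begin{proof}[Proof of the Corollary]
Following \cite{LP}, we make $G$ a triangle group. To do so we use the classical realization of Wirtinger presentations by disks and bands, as in \cite{Simon}; Coxeter groups also appear in Meier's work on Klein bottles \cite{Meier}.

Take three standard disks in $B^4$, with meridians $a_1,a_2,a_3$. A band from the $i$th disk to the $j$th adds a relation $a_j^{\pm1}=wa_iw^{-1}$ to the group of the complement. The word $w$ records the path of the band and may be chosen freely, and a half-twist in the band changes only the sign. For each $i$ mod $3$, join disk $i$ to disk $i+1$ using $w=a_ia_{i+1}$. By choosing the twisting, we can make the resulting ribbon surface $F$ an annulus or a M\"obius band. In both cases, killing the squares of the meridians gives
\[
\langle a_1,a_2,a_3\mid a_i^2=(a_ia_{i+1})^3=1\rangle,
\]
the reflection group of an equilateral Euclidean triangle. The double cover of $B^4$ branched along $F$ has as its fundamental group the orientation-preserving subgroup $\Z^2\rtimes\Z/3$. This has $b_2=1$, because rotations act trivially on $H_2(\Z^2;\Q)=\Q$.

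Let $S$ be the double of the boundary connected sum of $k$ copies of $F$. Then $\chi(S)=2-2k$, and $S$ is orientable exactly when $F$ is. Doubling does not change the fundamental group of the branched cover, by the first paragraph of the proof of the Theorem. So $G$ is a free product of $k$ copies of $\Z^2\rtimes\Z/3$, and $b_2(G)=k$.
\end{proof}

Here is the standard duality estimate; compare \cite[\S2.3]{KL}.

\begin{proposition}
Let $M$ be a closed connected oriented $4$-manifold, and let $c\colon M\to K=K(G,1)$ be an isomorphism on $\pi_1$. If $c_*[M]=0$, then $b_2(M)\ge 2b_2(G)$.
\end{proposition}

\begin{proof}
Up to homotopy, $K$ is obtained from $M$ by attaching cells of dimension at least $3$, so $c^*$ embeds $H^2(K;\Q)$ in $H^2(M;\Q)$. The cup product pairing vanishes on the image, since
\[
\langle c^*a\smile c^*b,[M]\rangle=\langle a\smile b,c_*[M]\rangle=0.
\]
The pairing on $H^2(M;\Q)$ is nondegenerate, so the image has dimension at most $b_2(M)/2$.
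\end{proof}

\begin{proof}[Proof of the Theorem]
Let $W$ be the double cover of $B^4$ branched along the ribbon surface, so that $X=\Sigma_2(S)$ is the double of $W$. The disks and bands of the surface give $W$ a handle decomposition with all indices at most $2$ \cite[\S\S6.2--6.3]{GS}. Hence $H_4(W)=0$, the boundary $\partial W$ is connected, and $\pi_1(\partial W)\to\pi_1(W)$ is onto. By van Kampen's theorem, the inclusion $W\to X$ is then onto on $\pi_1$. The \emph{fold} $X\to W$, which is the identity on each half, is a left inverse of this inclusion. So the fold is an isomorphism on $\pi_1$.

Suppose $S\#U$ is equivalent to $S'\#U'$, with $U$ and $U'$ unknotted, and put $X'=\Sigma_2(S')$. The common branched cover is
\[
Z=X\#\Sigma_2(U)\cong X'\#\Sigma_2(U').
\]
Let $f\colon Z\to W$ collapse $\Sigma_2(U)$ and then fold, and let $q\colon Z\to X'$ collapse $\Sigma_2(U')$. The collapsed summands are simply connected, so $f$ and $q$ are isomorphisms on $\pi_1$. In particular there is a map $c\colon X'\to K=K(G,1)$ which is an isomorphism on $\pi_1$. Based homotopy classes of maps into $K$ correspond to homomorphisms of fundamental groups, so the map $g$ inducing $c_*q_*f_*^{-1}$ makes the square
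\[
\begin{CD}
Z @>{q}>> X'\\
@V{f}VV @VV{c}V\\
W @>{g}>> K
\end{CD}
\]
commute up to homotopy. Since $q$ has degree $\pm1$ and $H_4(W)=0$, we get $c_*[X']=\pm g_*f_*[Z]=0$. By the Proposition,
\[
2-\chi(S')=b_2(X')\ge 2b_2(G).\qedhere
\]
\end{proof}

\begin{remark}
Lidman and Piccirillo also show that their Klein bottles are not sums of two knotted projective planes, using that the $(2,3,7)$ triangle group is not a free product. The square above gives this for every $S$ satisfying their criterion. Suppose $S=S_1\#S_2$, and let $G_i=\pi_1(\Sigma_2(S_i))$. Take $f$ to be the fold, $q$ the collapse $X\to\Sigma_2(S_i)$, and $K=K(G_i,1)$. The construction of $g$ needs only that $f$ is an isomorphism on $\pi_1$, so we obtain $2-\chi(S_i)\ge 2b_2(G_i)$. Summed over $i$, both sides equal $2k$, because $G=G_1*G_2$. Thus both inequalities are equalities, and each $\chi(S_i)$ is even. In particular $S$ has no projective plane summand, knotted or not.
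\end{remark}

Finally, the proofs of the Proposition and the Theorem work verbatim over $\F_2$, and give
\[
\chi(S')\le 2-2\dim H_2(G;\F_2).
\]
This can be useful even when $G$ is finite. In the construction of $F$, replace the band from disk $3$ to disk $1$ by a band from disk $1$ to itself with $w=a_3$. The relation $(a_3a_1)^3=1$ becomes $(a_3a_1)^2=1$, so the reflection group becomes the symmetric group on four letters. The double of $F$ is again a torus or a Klein bottle, according to the twisting, and now $G$ is the alternating group $A_4$. Since $H_2(A_4;\F_2)=\F_2$, these surfaces are stably irreducible, although $b_2(G)=0$.

\end{document}
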